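\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The entropies of a cover coincide]{A Short Proof that the Measure Theoretical Entropies of a Cover Coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shapira's theorem on the entropy of a finite
measurable cover: Romagnoli's two entropies are equal, and in an ergodic
system they also equal the growth rate of the number of names needed to
cover the space up to measure $\epsilon$, for every $0<\epsilon<1$. The
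proof uses one ordinary Rohlin tower, the ergodic theorem and the basic
inequalities for Shannon entropy.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{system} $(X,\cB,\mu,T)$ consists of a standard Borel
space, a probability measure on it, and an invertible measure preserving
transformation. Ergodicity and aperiodicity are assumed only where stated.

Following [BGH], Romagnoli [R1] attached two entropies to a finite measurable
cover $\cU$ of $X$:
\begin{enumerate}
\item $h_\mu^+(\cU)=\inf_{\alpha\succeq\cU}h_\mu(\alpha)$,
\item $h_\mu^-(\cU)=\lim_n\frac1n\inf_{\beta\succeq\cU_0^{n-1}}H_\mu(\beta)$,
\end{enumerate}
the infima being over finite partitions. He asked whether they are equal.
For ergodic systems Shapira [S] added a third,
\[h_\mu^e(\cU)=\lim_n\frac1n\log\cN(\cU_0^{n-1},\epsilon),\qquad 0<\epsilon<1,\]
where $\cN(\cV,\epsilon)$ is the least number of members of $\cV$ whose union
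has measure greater than $1-\epsilon$. The main result of [S] (Theorems 4.2,
4.4, 4.5 and Corollary 5.2 there) says that $h_\mu^+(\cU)=h_\mu^-(\cU)$ in
every system, and that in an ergodic system the last limit exists and has
this same value for each $\epsilon$.

We know of two earlier routes to $h_\mu^+=h_\mu^-$. The first passes to a
uniquely ergodic model by the Jewett--Krieger theorem, as in [HMRY], and
applies the variational results of [R1] and [GW]. It is also the route of the
later papers [HYZ, Lemma 4.13] and [R2, Theorem 15], and it does not treat
$h_\mu^e$. The second is that of [S], which builds on ideas of Glasner and
Weiss. There the existence of $h_\mu^e$ comes from strong Rohlin towers on
many scales and a covering lemma for intervals. Two further tower
constructions, a count of packings and the Shannon--McMillan theorem then
identify the three entropies. Both routes reach non-ergodic systems through
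ergodic decomposition formulas for $h_\mu^\pm$.

Here we prove the whole of Shapira's result from one lemma (Lemma 3.3). For
any $t>h_\mu^-(\cU)$, it gives a partition $\alpha\succeq\cU$ whose names are
determined by their first letter and by the names of a partition $\gamma$ with
$H_\mu(\gamma)<t$. The equality $h_\mu^+=h_\mu^-$ follows at once, in every
system (Theorem 3.2). In the ergodic case the lemma shows that $2^{kt}$ names
of length $k$ cover nearly all of $X$. If exponentially fewer names covered a
fixed fraction of $X$, we could use them on that fraction and keep the old
names elsewhere. For $t$ close to $h_\mu^-(\cU)$, this would produce a
partition with less entropy than the definition of $h_\mu^-(\cU)$ allows. This
observation replaces the argument on many scales, and gives the existence and
the value of $h_\mu^e(\cU)$ together (Theorem 4.1).

\medskip
\noindent\textbf{Acknowledgements}: The device in Lemma 3.3, recording a name
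of length $n$ only on one well chosen level of a tower, is adapted from
Rohlin's construction of generators of small entropy [Ro, \S10]; see also
[KS]. Towers were used to build partitions refining a cover in [GW] and [S].
The first half of the proof of Theorem 4.1 is the usual count of typical
words. The second half refines a standard estimate, in which the space is cut
into two pieces rather than three and which is useful for small $\epsilon$;
see [KL, Lemma 2.13] and [AB, \S2.2].

\section{Preliminaries}

Fix a system $(X,\cB,\mu,T)$. Logarithms are to base $2$.

\begin{definition}
\hspace{1cm}
\begin{itemize}
\item Covers and partitions of $X$ are finite and measurable. Empty members
are discarded, and $|\cU|$ is the number of members of $\cU$.
\item $\cV\succeq\cU$ means that each member of $\cV$ lies in a member of
$\cU$.
\item $\cU\vee\cV=\{U\cap V: U\in\cU,\ V\in\cV\}$ and
$\cU_k^l=\bigvee_{i=k}^lT^{-i}\cU$.
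\item For a partition $\alpha$ we write
$H_\mu(\alpha)=-\sum_{C\in\alpha}\mu(C)\log\mu(C)$ and
$h_\mu(\alpha)=\lim_k\frac1kH_\mu(\alpha_0^{k-1})$.
\item $H_A(\alpha)$ is the entropy of $\alpha$ for the conditional measure
$\mu(\,\cdot\,|A)$. It is taken to be $0$ if $\mu(A)=0$.
\item $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. This function is
continuous and increasing on $[0,\frac12]$, and $H(0)=0$.
\end{itemize}
\end{definition}

We use the following textbook facts [W, Chapter 4]. Entropy is subadditive
under joins, and $H_A(\alpha)\le\log N$ if at most $N$ atoms of $\alpha$ meet
$A$. For partitions $\xi$, $\beta$ and $\zeta\succeq\xi$,
\begin{gather}
H_\mu(\zeta)=H_\mu(\xi)+\sum_{A\in\xi}\mu(A)H_A(\zeta),\label{chain}\\
\sum_{A\in\xi}\mu(A)H_A(\beta)\le H_\mu(\beta).\label{cond}
\end{gather}
For $A\in\cB$ let
\[\beta^A=\{C\cap A:C\in\beta\}\cup\{X\setminus A\}\]
be the partition that records $\beta$ only on $A$. By \eqref{chain},
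\begin{equation}\label{local}
H_\mu(\beta^A)=H(\mu(A))+\mu(A)H_A(\beta).
\end{equation}

We also need the classical Rohlin lemma, which does not require ergodicity.

\begin{lem}[see {[H]}]\label{rohlin}
If the periodic points of $T$ form a null set, then for all $n\ge1$ and
$\delta>0$ there is $B\in\cB$ such that $B,TB,\dots,T^{n-1}B$ are disjoint and
their union has measure greater than $1-\delta$.
\end{lem}

\section{Measure theoretical entropy of covers}

\begin{definition}[{[R1]}]
For a cover $\cU$ put $H_\mu(\cU)=\inf_{\beta\succeq\cU}H_\mu(\beta)$ and
\[h_\mu^-(\cU)=\lim_n\frac1nH_\mu(\cU_0^{n-1}),\qquad
h_\mu^+(\cU)=\inf_{\alpha\succeq\cU}h_\mu(\alpha),\]
where $\alpha$ and $\beta$ range over partitions.
\end{definition}

If $\beta\succeq\cU_0^{n-1}$ and $\beta'\succeq\cU_0^{m-1}$, then
$\beta\vee T^{-n}\beta'\succeq\cU_0^{n+m-1}$. Hence the sequence
$H_\mu(\cU_0^{n-1})$ is subadditive, so the limit exists and equals
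$\inf_n\frac1nH_\mu(\cU_0^{n-1})$.

\begin{thm}\label{main1}
For every system and every cover $\cU$, $h_\mu^+(\cU)=h_\mu^-(\cU)$.
\end{thm}

The following lemma is the basis of this theorem and of the next section.

\begin{lem}\label{code}
For every $t>h_\mu^-(\cU)$ there are partitions $\alpha$ and $\gamma$ such that
\[H_\mu(\gamma)<t,\qquad\alpha\succeq\cU,\qquad
\alpha_0^{k-1}=\alpha\vee\gamma_0^{k-1}\quad\text{for all }k\ge1.\]
\end{lem}

\begin{proof}
Choose a large $n\ge2$, a partition $\beta\succeq\cU_0^{n-1}$, and then a small
$0<\delta<\frac12$, so that
\begin{equation}\label{choice}
H(\tfrac1n)+\tfrac1nH_\mu(\beta)+H(\delta)+\delta\log|\beta|<t.
\end{equation}

The sets $\{x:T^{m!}x=x\}$ increase to the set of periodic points. So for some
$q\ge1$ the invariant set $P=\{x:T^qx=x\}$ contains all periodic points but a
set of measure less than $\delta/2$. Apply Lemma \ref{rohlin} to the invariant
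set of non-periodic points, taking $B=\emptyset$ if that set is null. We get
disjoint levels $B,TB,\dots,T^{n-1}B$ for which the remainder
\[R=X\setminus(P\cup B\cup TB\cup\dots\cup T^{n-1}B)\]
has measure less than $\delta$.

By \eqref{cond}, $\sum_{j=0}^{n-1}\mu(T^jB)H_{T^jB}(\beta)\le H_\mu(\beta)$, so
some term is at most $\frac1nH_\mu(\beta)$. Replacing $B$ by $T^jB$ keeps the
levels disjoint and replaces $R$ by $T^jR$. We may therefore assume that
\begin{equation}\label{level}
\mu(B)H_B(\beta)\le\tfrac1nH_\mu(\beta).
\end{equation}
Now put
\[\gamma=\beta^B\vee\beta^R,\qquad\eta=(\beta^P)_0^{q-1},\qquad
\alpha=\eta\vee\gamma_{-(n-1)}^0 .\]
We check the three assertions in turn.

Since $\mu(B)\le\frac1n$ and $\mu(R)<\delta$, \eqref{local} and \eqref{level}
bound $H_\mu(\beta^B)+H_\mu(\beta^R)$ by the left side of \eqref{choice}. Thus
$H_\mu(\gamma)<t$.

The partition $\alpha$ refines $\beta^P$, $\beta^R$ and $T^j(\beta^B)$ for
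$0\le j<n$, and the sets $P$, $R$ and $T^jB$ cover $X$. So every atom of
$\alpha$ lies in a set $T^jC$ with $C\in\beta$ and $0\le j<n$ (take $j=0$ for
atoms in $P$ or $R$). As $\beta\succeq T^{-j}\cU$, the set $T^jC$ lies in a
member of $\cU$. Thus $\alpha\succeq\cU$.

Finally, $T^q$ is the identity on $P$, so $T^{-q}(\beta^P)=\beta^P$ and hence
$T^{-1}\eta=\eta$. Therefore
\[\alpha_0^{k-1}=\eta\vee\gamma_{-(n-1)}^{k-1}=\alpha\vee\gamma_0^{k-1}.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Any partition $\alpha\succeq\cU$ satisfies $\alpha_0^{k-1}\succeq\cU_0^{k-1}$,
so $h_\mu^-(\cU)\le h_\mu^+(\cU)$. Conversely, given $t>h_\mu^-(\cU)$, take
$\alpha$ and $\gamma$ from Lemma \ref{code}. Then
\[h_\mu^+(\cU)\le h_\mu(\alpha)\le
\lim_k\frac{H_\mu(\alpha)+kH_\mu(\gamma)}{k}=H_\mu(\gamma)<t.\qedhere\]
\end{proof}

We write $h_\mu(\cU)$ for the common value.

\section{The ergodic case}

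\begin{thm}\label{main2}
If the system is ergodic, then for every cover $\cU$ and every $0<\epsilon<1$,
\[\lim_{k\to\infty}\frac1k\log\cN(\cU_0^{k-1},\epsilon)=h_\mu(\cU).\]
In particular, the limit exists and does not depend on $\epsilon$.
\end{thm}

\begin{proof}
Write $h=h_\mu(\cU)$ and $c_k=\frac1k\log\cN(\cU_0^{k-1},\epsilon)$. Fix $t>h$,
and take $\alpha$ and $\gamma$ from Lemma \ref{code}.

\emph{Upper bound.} Give each word $(C_0,\dots,C_{k-1})$ of atoms of $\gamma$
the weight $\prod_i\mu(C_i)$. The weights sum to $1$, so at most
$2^{kt}/|\alpha|$ words have weight at least $|\alpha|2^{-kt}$. Let $G_k$ be the
union of the sets $\bigcap_iT^{-i}C_i$ over these words. It is a union of at
most $2^{kt}$ atoms of $\alpha\vee\gamma_0^{k-1}=\alpha_0^{k-1}$, and so it is
covered by at most $2^{kt}$ members of $\cU_0^{k-1}$.

Let $f$ be the function equal to $-\log\mu(C)$ on each $C\in\gamma$. Then
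\[G_k=\Big\{x:\ \frac1k\sum_{i=0}^{k-1}f(T^ix)\le t-\frac{\log|\alpha|}{k}\Big\}.\]
Since $\int f\,d\mu=H_\mu(\gamma)<t$, the ergodic theorem gives
$\mu(G_k)\to1$. Hence $c_k\le t$ for all large $k$.

\emph{Lower bound.} Let $A_k$ be a union of $2^{kc_k}$ members of $\cU_0^{k-1}$
with $\mu(A_k)>1-\epsilon$. The three sets
\[A_k,\qquad G_k\setminus A_k,\qquad X\setminus(A_k\cup G_k)\]
partition $X$. They are covered by at most $2^{kc_k}$, $2^{kt}$ and $|\cU|^k$
members of $\cU_0^{k-1}$, respectively. Subdivide each of the three sets by
assigning every point to the first of its covering members that contains the
point. The result is a partition $\zeta\succeq\cU_0^{k-1}$, so
$h\le\frac1kH_\mu(\zeta)$. By \eqref{chain},
\[h\le\frac{\log3}{k}+\mu(A_k)\,c_k+\big(1-\mu(A_k)\big)\,t
+\big(1-\mu(G_k)\big)\log|\cU|.\]
The first and last terms tend to $0$. For large $k$ we have $c_k\le t$, and
since $\mu(A_k)>1-\epsilon$, the two middle terms then sum to at most
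$(1-\epsilon)c_k+\epsilon t$.

Together the two bounds give
\[\frac{h-\epsilon t}{1-\epsilon}\le\liminf_kc_k\le\limsup_kc_k\le t.\]
The sequence $c_k$ does not depend on $t$, and both ends tend to $h$ as
$t\downarrow h$.
\end{proof}

Remarks:
\begin{itemize}
\item Theorems \ref{main1} and \ref{main2} contain Theorems 4.2, 4.4, 4.5 and
Corollary 5.2 of [S], under the same hypotheses.
\item When $\cU$ is a partition, Theorem \ref{main2} is the covering form of
the Shannon--McMillan theorem. That case is an input in [S] (Theorem 4.1
there). Here it is proved along with the rest.
\end{itemize}

\section{Variational relations}

The variational inequality of [GW], in the general form [S, Theorem 6.1],
follows as remarked in [S]. Let $\cN(\cV)$ be the least size of a subcover of
$\cV$, and let $h_c(\cU)=\lim_k\frac1k\log\cN(\cU_0^{k-1})$, a limit that
exists by subadditivity. For a homeomorphism of a compact metric space and an
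open cover, this is the topological entropy of the cover.

\begin{cor}
For every system and every cover $\cU$, $h_\mu^+(\cU)\le h_c(\cU)$.
\end{cor}

\begin{proof}
Making a smallest subcover disjoint shows that
$H_\mu(\cU_0^{k-1})\le\log\cN(\cU_0^{k-1})$. So $h_\mu^-(\cU)\le h_c(\cU)$, and
Theorem \ref{main1} applies.
\end{proof}

\end{document}
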